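\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ee}{\textnormal{e}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Exponential functionals of L\'evy processes with jumps of rational
transform: a short proof by the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov expressed the Mellin transform of the exponential functional of a
L\'evy process with rational Laplace exponent as a ratio of products of gamma
functions. We give a short, self-contained proof of this theorem, based on
Euler's beta integral and the uniqueness of Laplace transforms. It uses no
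growth estimates, no count of zeros and no Wiener--Hopf theory.
\end{abstract}

\section{Introduction}\label{intro}

Let $X$ be a L\'evy process with Laplace exponent $\psi(z)=\ln\E[e^{zX_1}]$,
and let $\ee(q)$ be an exponential time of rate $q\ge 0$, independent of $X$,
with $\ee(0)=+\infty$. We write
\[
I(t)=\int_0^t e^{X_v}\,\dd v, \qquad I_q=I(\ee(q)).
\]
The random variable $I_q$ is the exponential functional of $X$, and this note
is about its Mellin transform $\E[I_q^{s-1}]$.

Cai and Kou \cite{CK} computed this transform for processes with
hyper-exponential jumps, and Kuznetsov \cite[Theorem 1]{K} extended their
formula to all processes with jumps of rational transform. His result is
Theorem \ref{thm_main} below. Later Patie and Savov \cite{PS} obtained a formula
for general L\'evy processes, using the Wiener--Hopf factorization and the theory
of Bernstein-gamma functions. See \cite{MS} for a survey.

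These works use the recurrence
\begin{equation}\label{eq_classical}
\E[I_q^{s}]=\frac{s}{q-\psi(s)}\,\E[I_q^{s-1}]
\end{equation}
of \cite{CPY,MZ}, or an equivalent equation. The recurrence determines the
Mellin transform only up to a factor of period one, and the difficulty is to show
that this factor is constant. When $-X$ is a subordinator one can iterate
\eqref{eq_classical} up to $s=+\infty$ and argue as in the Bohr--Mollerup
theorem \cite{HY}. For other processes \eqref{eq_classical} is available only on
a bounded interval of positive $s$. The proof in \cite{K}, which is the shortest
one we know, therefore moves to the complex plane and applies the verification
technique of Kuznetsov and Pardo \cite{KP}. Besides \eqref{eq_classical}, it
needs a result of Rivero \cite{R} on the finiteness of moments, the count of the
zeros of $\psi(z)-q$ in each half-plane due to Lewis and Mordecki \cite{LM},
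Stirling's formula on vertical lines, and a Liouville-type theorem for periodic
entire functions. The count and the growth estimate split into cases according to
the Gaussian coefficient and the drift.

Our goal is to replace these ingredients by a single identity. We carry out the
usual derivation of \eqref{eq_classical} with a step of arbitrary length $h>0$,
which requires only Euler's beta integral. The resulting identity shows that the
moments are finite, and for $h=1$ it is \eqref{eq_classical}. As $h\to0^+$ it
shows that the third derivative of $\ln(\E[I_q^{s-1}]/\Gamma(s))$ is a Laplace
transform. Since a periodic Laplace transform is constant, this disposes of the
unknown factor, in all cases at once.

Two parts of the argument have precedents. The use of the Markov property is the
same as in the standard proofs of \eqref{eq_classical}; see \cite{CPY,MZ} and
\cite[Proposition 2.2]{HY}. The last step, in which the recurrence identifies a
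representing measure, was used for subordinators by Hirsch and Yor
\cite[first proof of Theorem 3.1]{HY}, to prove a formula also found by Berg
\cite{B}. Their measure comes from an infinite divisibility property, which they
deduce from the Bohr--Mollerup argument. Our contribution is to obtain such a
measure directly from the paths of $X$, which need not be monotone, by letting
$h\to0^+$.

\section{Results}\label{results}

The setting is that of \cite{K}. The process $X$ is the sum of $\sigma W_t+\mu t$,
where $W$ is a Brownian motion, $\sigma\ge0$ and $\mu\in\R$, and of an
independent compound Poisson process with L\'evy density
\[
\pi(x)={\mathbf 1}_{\{x>0\}}\sum_{j=1}^J\sum_{i=1}^{m_j}
\alpha_{ij}x^{i-1}e^{-\rho_jx}
+{\mathbf 1}_{\{x<0\}}\sum_{j=1}^{\hat J}\sum_{i=1}^{\hat m_j}
\hat\alpha_{ij}|x|^{i-1}e^{\hat\rho_jx}.
\]
The parameters may be complex, provided that $\pi\ge0$. The $\rho_j$ are distinct
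and have positive real parts, the same holds for the $\hat\rho_j$, and the
leading coefficients $\alpha_{m_jj}$ and $\hat\alpha_{\hat m_jj}$ are nonzero.
With $\lambda=\int_\R\pi(x)\,\dd x$, the Laplace exponent extends to the rational
function
\begin{equation}\label{eq_psi}
\psi(z)=\frac{\sigma^2}{2}z^2+\mu z-\lambda
+\sum_{j=1}^J\sum_{i=1}^{m_j}\frac{\alpha_{ij}(i-1)!}{(\rho_j-z)^i}
+\sum_{j=1}^{\hat J}\sum_{i=1}^{\hat m_j}
\frac{\hat\alpha_{ij}(i-1)!}{(\hat\rho_j+z)^i},
\end{equation}
which is real on the real axis.

We suppose that $q>0$, or that $q=0$ and $\E[X_1]<0$. The zeros of $\psi(z)-q$,
repeated according to multiplicity, are denoted by $\zeta_1,\dots,\zeta_K$ in the
half-plane $\re(z)>0$ and by $-\hat\zeta_1,\dots,-\hat\zeta_{\hat K}$ in the
half-plane $\re(z)\le0$. For $q=0$ the second list includes the zero at the
origin. The $\zeta_j$ are ordered by increasing real part, real zeros coming first
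in case of a tie, and we set $\zeta_1=+\infty$ if $K=0$. All that we need to know
about these numbers is the following standard consequence of convexity.

\begin{proposition}\label{prop_zero}
We have $\zeta_1\in(0,+\infty]$ and $\zeta_1<\re(\rho_j)$ for all $j$. Moreover,
$\psi(s)<q$ for $s\in(0,\zeta_1)$.
\end{proposition}

\begin{proof}
Let $r=\min_j\re(\rho_j)$, with $r=+\infty$ if $J=0$. The function $\psi$ is
convex on $[0,r)$, and by our assumption it is less than $q$ just to the right of
$0$. Hence $\{s\in(0,r):\psi(s)<q\}$ is an interval $(0,\theta)$ with $\theta>0$.
There are no zeros of $\psi(z)-q$ with $\re(z)\in(0,\theta)$, because
$|\E[e^{zX_1}]|\le\E[e^{\re(z)X_1}]$ gives $\re(\psi(z))\le\psi(\re(z))<q$.
If $\theta=+\infty$, then $J=K=0$ and we are done.

Let $\theta<+\infty$. For $\re(z)<r$ the first double sum in \eqref{eq_psi}
equals $\int_0^\infty e^{zx}\pi(x)\,\dd x$, so its modulus at $z$ is at most its
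value at $\re(z)$. If $r$ is finite, this sum has a pole on the line $\re(z)=r$,
and therefore $\psi(s)\to+\infty$ as $s\to r^-$. Thus $\theta<r$ in every case.
By continuity $\psi(\theta)=q$, and so $\theta=\zeta_1$.
\end{proof}

The next proposition is the main step. It holds for arbitrary L\'evy processes,
and it is most easily stated in terms of the function
\[
H(s)=\frac{\E[I_q^{s-1}]}{\Gamma(s)},\qquad s>0.
\]

\begin{proposition}\label{prop_beta}
Let $X$ be a L\'evy process, and let $q\ge0$ and $\theta\in(0,+\infty]$ be such
that $\psi(s)=\ln\E[e^{sX_1}]<q$ for $s\in(0,\theta)$. Then $H$ is finite,
positive and smooth on $(0,1+\theta)$, and
\begin{align}
H(s+1)&=\frac{H(s)}{q-\psi(s)}, && s\in(0,\theta),\label{eq_rec}\\
(\ln H)'''(s)&=\int_0^\infty e^{-qt}\,
\E\left[\frac{X_t^2\,e^{sX_t}}{I(t)}\right]\dd t,
&& s\in(0,1+\theta).\label{eq_third}
\end{align}
\end{proposition}

\begin{proof}
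We have $0<I_q<\infty$ almost surely. (For $q=0$ this follows from the law of
large numbers, since $\E[X_1]<0$ by Jensen's inequality.) Let $s,h>0$. The
substitution $y=I(t)$ in the beta integral gives
\begin{align*}
\frac{\Gamma(s)\Gamma(h)}{\Gamma(s+h)}\,I_q^{s+h-1}
&=\int_0^{I_q}y^{h-1}(I_q-y)^{s-1}\,\dd y\\
&=\int_0^{\ee(q)}I(t)^{h-1}\,(I_q-I(t))^{s-1}\,e^{X_t}\,\dd t.
\end{align*}
The event $\{t<\ee(q)\}$ has probability $e^{-qt}$ and is independent of $X$.
Conditionally on it, $I_q-I(t)=e^{X_t}I_q'$, where $I_q'$ is a copy of $I_q$
independent of $(X_v)_{v\le t}$. Taking expectations, we obtain by Tonelli's
theorem
\begin{equation}\label{eq_beta}
\Gamma(h)\,H(s+h)=H(s)\int_0^\infty e^{-qt}\,
\E\left[e^{sX_t}I(t)^{h-1}\right]\dd t,\qquad s,h>0,
\end{equation}
where all the factors lie in $(0,+\infty]$.

Since $H(1)=1$, the choice $h=1-s$ shows that $H$ is finite on $(0,1]$. For $h=1$
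and $s\in(0,\theta)$ the integral in \eqref{eq_beta} equals $1/(q-\psi(s))$. This
proves \eqref{eq_rec}, and by induction $H$ is finite on $(0,1+\theta)$. A Laplace
transform may be differentiated under the integral sign in the interior of its
interval of convergence, so $H$ is smooth there.

Now fix $s\in(0,1+\theta)$ and $h_0\in(0,1+\theta-s)$. For $0<h\le h_0$ we divide
\eqref{eq_beta} by $H(s)$ and, by the same rule, differentiate twice in $s$:
\begin{equation}\label{eq_diff}
\Gamma(h)\,\frac{\partial^2}{\partial s^2}\frac{H(s+h)}{H(s)}
=\int_0^\infty e^{-qt}\,\E\left[X_t^2\,e^{sX_t}I(t)^{h-1}\right]\dd t.
\end{equation}
Let $h\to0^+$. The ratio $H(s+h)/H(s)$ is smooth in $(s,h)$. At $h=0$ it equals
$1$ and its $h$-derivative equals $(\ln H)'(s)$, so its second $s$-derivative is
$h(\ln H)'''(s)+O(h^2)$. As $h\Gamma(h)\to1$, the left-hand side of
\eqref{eq_diff} tends to $(\ln H)'''(s)$. The right-hand side tends to that of
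\eqref{eq_third}, by monotone convergence on $\{I(t)\le1\}$ and by dominated
convergence on $\{I(t)>1\}$, where $I(t)^{h-1}\le I(t)^{h_0-1}$.
\end{proof}

To deduce the theorem we use two textbook facts. The first is the integral
representation \cite[formula 6.4.1]{AS}
\begin{equation}\label{eq_polygamma}
(\ln\Gamma)'''(w)=-\int_0^\infty\frac{x^2e^{-wx}}{1-e^{-x}}\,\dd x,
\qquad \re(w)>0.
\end{equation}
The second is the uniqueness theorem for two-sided Laplace transforms
\cite[Chapter VI]{W}: if $\nu$ is a signed Radon measure on $\R$, and
$\int_\R e^{sx}\nu(\dd x)$ converges absolutely and vanishes for all $s$ in a
nonempty open interval, then $\nu=0$.

\begin{theorem}[Kuznetsov \cite{K}]\label{thm_main}
Let $X$ have the Laplace exponent \eqref{eq_psi}, and let $q>0$, or $q=0$ and
$\E[X_1]<0$. Put
\[
\GG(s)=\frac{\prod_{j=1}^K\Gamma(1+\zeta_j-s)}
{\prod_{j=1}^J\Gamma(1+\rho_j-s)^{m_j}}\cdot
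\frac{\prod_{j=1}^{\hat J}\Gamma(\hat\rho_j+s)^{\hat m_j}}
{\prod_{j=1}^{\hat K}\Gamma(\hat\zeta_j+s)},
\qquad
A=\begin{cases}
\sigma^2/2, & \sigma>0,\\
|\mu|, & \sigma=0,\ \mu\ne0,\\
q+\lambda, & \sigma=\mu=0.
\end{cases}
\]
Then
\begin{equation}\label{eq_main}
\E\left[I_q^{s-1}\right]=A^{1-s}\,\Gamma(s)\,\frac{\GG(s)}{\GG(1)},
\qquad \re(s)\in(0,1+\zeta_1).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_zero}, we may apply Proposition \ref{prop_beta} with
$\theta=\zeta_1$, and all the gamma functions in \eqref{eq_main} have arguments
with positive real part. Both sides of \eqref{eq_main} are therefore analytic in
the strip, and it is enough to consider real $s\in(0,1+\zeta_1)$. For such $s$ we
have $\GG(s)>0$, because the non-real zeros and poles of $\psi(z)-q$ occur in
conjugate pairs. We must show that the function
\[
D(s)=\ln H(s)-\ln\left(A^{1-s}\,\GG(s)/\GG(1)\right)
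\]
vanishes. Clearly $D(1)=0$.

First we check that $D$ is periodic. By $\Gamma(w+1)=w\Gamma(w)$,
\[
\frac{\GG(s+1)}{\GG(s)}
=\frac{\prod_{j=1}^J(\rho_j-s)^{m_j}}{\prod_{j=1}^K(\zeta_j-s)}\cdot
\frac{\prod_{j=1}^{\hat J}(\hat\rho_j+s)^{\hat m_j}}
{\prod_{j=1}^{\hat K}(\hat\zeta_j+s)}
=\frac{c}{q-\psi(s)}
\]
for some constant $c$, since a rational function is determined up to a constant
factor by its zeros and poles. Comparing leading coefficients at infinity with the
help of \eqref{eq_psi} gives $|c|=A$, and taking $s\in(0,\zeta_1)$ gives $c>0$.
Hence $c=A$, and \eqref{eq_rec} yields
\begin{equation}\label{eq_periodic}
D(s+1)=D(s),\qquad s\in(0,\zeta_1).
\end{equation}

Next we observe that $D'''$ is a Laplace transform. Formula \eqref{eq_third} says
that $(\ln H)'''(s)=\int_\R e^{sx}\kappa(\dd x)$, where
\[
\kappa(\dd x)=\int_0^\infty e^{-qt}\,
\E\left[X_t^2/I(t);\,X_t\in\dd x\right]\dd t,
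\]
and $\kappa(\{0\})=0$ because of the factor $X_t^2$. Applying
\eqref{eq_polygamma} to each factor of $\GG$, we find that
$(\ln\GG)'''(s)=\int_\R e^{sx}k(x)\,\dd x$, where
\[
k(x)=\frac{x^2}{e^x-1}\times
\begin{cases}
\sum_{j=1}^K e^{-\zeta_jx}-\sum_{j=1}^J m_je^{-\rho_jx}, & x>0,\\[4pt]
\sum_{j=1}^{\hat J}\hat m_je^{\hat\rho_jx}-\sum_{j=1}^{\hat K}e^{\hat\zeta_jx},
& x<0.
\end{cases}
\]
Both transforms converge absolutely for $s\in(0,1+\zeta_1)$. Thus
$D'''(s)=\int_\R e^{sx}\nu(\dd x)$, where $\nu(\dd x)=\kappa(\dd x)-k(x)\,\dd x$
has no atom at the origin.

Finally, differentiating \eqref{eq_periodic} three times, we get
\[
\int_\R e^{sx}(e^x-1)\,\nu(\dd x)=0,\qquad s\in(0,\zeta_1).
\]
By the uniqueness theorem $(e^x-1)\,\nu(\dd x)=0$, and so $\nu=0$. Therefore
$D'''=0$ and $D$ is a polynomial. By \eqref{eq_periodic} it is constant, and
$D(1)=0$ completes the proof.
\end{proof}

\noindent{\bf Remark 1.}
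For $q>0$, identity \eqref{eq_beta} can be written as
\[
\E\left[e^{uX_{\ee(q)}}I_q^{h-1}\right]=q\,\Gamma(h)\,\frac{H(u+h)}{H(u)},
\qquad u\in(0,\zeta_1),\quad h\in(0,1+\zeta_1-u).
\]
Once the value of $H$ is inserted, this is the joint transform of
\cite[Corollary 1]{K} in this range of parameters. In \cite{K} that formula is
deduced from Theorem \ref{thm_main} by an Esscher transform. The proof above goes
in the opposite direction: the identity is elementary, and the theorem follows
from it.

\medskip

\noindent{\bf Remark 2.}
Expectations involving $1/I(t)$, like the one in \eqref{eq_third}, were studied by
Chaumont, Hobson and Yor \cite{CHY} by means of cyclic exchangeability. We did not
have to evaluate them. The proof uses only that the measure $\kappa$ exists and
has no atom at the origin, and the recurrence then forces
$\kappa(\dd x)=k(x)\,\dd x$.

\end{document}
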